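\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\oo}{\mathfrak o}
\newcommand{\kk}{\mathbf k}
\newcommand{\norm}[1]{\lVert #1\rVert}
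\newcommand{\modsym}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Modular symbols on individual hyperbolic circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petridis and Risager proved that the modular symbols of a compact hyperbolic
surface are asymptotically Gaussian over the lattice points in a large disc.
We remove the average over the radius. For congruence surfaces and CM points
the Gaussian law holds on almost every circle that meets the orbit. The error
is $n^{-1/2+\e}$, where $n$ is the number of lattice points on the circle.
There are exceptional circles with arbitrarily many points. For an arbitrary
compact surface the law holds, for most base points, in every family of annuli
whose area tends to infinity.
\end{abstract}
\maketitle

\section{Introduction}
Let $X=\G\backslash\HH$ be a compact hyperbolic surface, let $r$ be the
hyperbolic distance, and let $z,w\in\HH$. By a theorem of Huber \cite{Hu}, the
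number of $\g\in\G$ with $r(\g z,w)\le x$ is asymptotic to
\[V(x)=\pi e^x/\vol(X).\]
Fix a real harmonic $1$-form $\alpha\ne0$ on $X$, with $L^2$-norm
$\norm\alpha$. Each lattice point carries a modular symbol
$\modsym\g\alpha=\int_z^{\g z}\alpha$, which we normalize by
\[[\g,\alpha]=\frac{\modsym\g\alpha}{\sqrt{v\,r(\g z,w)}},\qquad
v=\frac{2\norm\alpha^2}{\vol(X)}.\]
For a finite set $\cA\subset\G$ we define the discrepancy
\[D(\cA)=\sup_{a<b}\left|\frac{\#\{\g\in\cA\mid[\g,\alpha]\in[a,b]\}}{\#\cA}
-\frac1{\sqrt{2\pi}}\int_a^be^{-t^2/2}\,dt\right|,\]
with $D(\emptyset)=1$. Petridis and Risager \cite[Theorem 1.1]{PR} proved that
\begin{equation}\label{PRthm}
D(\{\g\mid 0<r(\g z,w)\le x\})\to0\qquad\text{as }x\to\infty.
\end{equation}

Counting central limit theorems are now known in much greater generality, in
some cases with rates, see \cite{Ca,GTT,CP}. For local results on abelian
covers see \cite{OP}. The central limit theorems in these works average over a
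ball, or over a shell containing a positive proportion of a ball. When modular
symbols are ordered by denominators, the problem of removing such an average
is a conjecture of Mazur and Rubin. Averaged forms of it are proved in
\cite{PR2,zV}, and the recent preprint \cite{FD} treats a fixed denominator.
A single denominator still carries a power of the total number of fractions.

The corresponding problem for \eqref{PRthm} concerns a single circle. Put
\[C_\rho=\{\g\in\G\mid r(\g z,w)=\rho\},\qquad n(\rho)=\#C_\rho,\qquad
D(\rho)=D(C_\rho),\]
and let $\RR(x)$ be the set of $\rho\in(0,x]$ with $n(\rho)>0$. For almost
every pair $(z,w)$ we have $n(\rho)\le1$ for all $\rho$, so the question
requires special base points. For the modular group and $z=w=i$, Chatzakos,
Kurlberg, Lester and Wigman \cite{CKLW} showed that the \emph{angles} of the
lattice points equidistribute on almost all circles, and that there are
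exceptional circles. Cherubini and Fazzari \cite{CF} treated other Heegner
points of class number one. The Euclidean analogue is in \cite{EH}. An angle
is determined, to any fixed accuracy, by a bounded initial piece of the
geodesic from $w$ to $\g z$. A modular symbol depends on the whole geodesic.

In this paper we prove the Gaussian law on individual circles. Let $F$ be a
totally real field, and let $B$ be a quaternion division algebra over $F$ that
splits at exactly one real place. Let $\OO^1$ be the group of elements of norm
one in a maximal order $\OO$. We call $X$ a \emph{congruence surface} if $\G$
is a torsion-free congruence subgroup of $\OO^1/\{\pm1\}$. A point $z\in\HH$ is
a \emph{CM point} if it is fixed by $E_z^\times$ for a quadratic extension
$E_z\subset B$ of $F$. For two CM points we put
\[\kappa=1\ \text{ if }E_z\cong E_w\text{ over }F,\qquad
\kappa=1/2\ \text{ otherwise}.\]

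\begin{theorem}\label{main}
Let $X$ be a congruence surface and let $z,w$ be CM points. Then
\begin{equation}\label{meansquare}
\sum_{\rho\in\RR(x)}n(\rho)D(\rho)^2\ll e^xx^{-\kappa}(\log x)^9.
\end{equation}
For every $\e>0$ there is $\eta>0$ such that all but $O(x^{-\eta}\#\RR(x))$ of
the radii $\rho\in\RR(x)$ satisfy
\begin{equation}\label{sqrt}
D(\rho)\le n(\rho)^{-1/2+\e}\qquad\text{and}\qquad
D(\rho)\le x^{-\kappa(\log2)/2+\e}.
\end{equation}
\end{theorem}

The exponent $1/2$ in \eqref{sqrt} is that of $n(\rho)$ independent Gaussian
samples. By the Cauchy--Schwarz inequality, \eqref{meansquare} also shows that
the disc in \eqref{PRthm} may be replaced by an \emph{arbitrary} union of
circles of radius at most $x$, provided that it contains at least
$e^xx^{-\kappa}(\log x)^{10}$ lattice points. To pass from \eqref{meansquare}
to \eqref{sqrt} we count the circles. A typical circle has only a power of $x$
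of the roughly $e^x$ points in the disc.

\begin{theorem}\label{circles}
Under the same assumptions $\#\RR(x)=e^xx^{-\kappa+o(1)}$. For every $\e>0$
there is $\eta>0$ such that
$x^{\kappa\log2-\e}\le n(\rho)\le x^{\kappa\log2+\e}$ for all but
$O(x^{-\eta}\#\RR(x))$ of the radii $\rho\in\RR(x)$.
\end{theorem}

One might hope that $n(\rho)\to\infty$ already implies the Gaussian law. This
is false.

\begin{theorem}\label{exceptions}
Under the same assumptions there are radii $\rho_j$ with $n(\rho_j)\to\infty$
and $\inf_jD(\rho_j)>0$.
\end{theorem}

For general surfaces and base points, thin annuli take the place of circles.

\begin{theorem}\label{annuli}
Let $X$ be any compact hyperbolic surface, with a bounded fundamental domain
$\mathcal F$, and let $w\in\HH$. For $x\ge2$ and $0<\delta\le1$ let
$\cA_z=\{\g\mid x-\delta<r(\g z,w)\le x\}$, and let $A$ be the area of this
annulus.
\begin{enumerate}
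\item If $A\ge xe^{2x/3}$, then $D(\cA_z)\ll x^{-1/2}$ for every $z$.
\item If $A\ge2$, then
$\int_{\mathcal F}D(\cA_z)\,d\mu(z)\ll x^{-1/2}+A^{-1/2}\log A$.
\end{enumerate}
\end{theorem}

Part (i) contains \eqref{PRthm}. Part (ii) gives $D(\cA_z)\to0$ in measure as
soon as $A\to\infty$. This condition is necessary, because the mean of
$\#\cA_z$ is $A/\vol(X)$. Theorem \ref{annuli} follows from classical spectral
arguments, namely Selberg's smoothing \cite[Chapter 12]{Iw} and the mean square
over the base point as in \cite{Ch,HP}.

The main work is in Theorem \ref{main}. Rational rotations $k$ about $w$ and
$k'$ about $z$ sometimes carry $\g$ to another element $k\g k'^{-1}$ of the
same circle. The symbol of the new element is essentially the symbol of $\g$
for the form $k^*\alpha$, which is almost orthogonal to $\alpha$. We exploit
this in a second moment. The resulting main terms involve eigenfunctions on
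very large covers, which we cannot evaluate accurately. We control their
average by applying the same second moment to smaller discs.

Several ingredients come from earlier work. The multiplicative structure of
pairs of CM points at a given distance is familiar from \cite{GZ}, and is used
in \cite{CKLW,CF}. Decorrelation under the commensurator appears in
\cite{BSZ}. Sieving an orbit by means of a spectral gap is the method of
\cite{BGS}. As in \cite{PR}, we study modular symbols by perturbing the
Laplacian with characters.

Implied constants may depend on $X,\alpha,z,w$ and $\e$, and $x$ is large.

\section{Twisted lattice sums}\label{sectwist}
Let $\G'\subset\G$ have finite index, and suppose that the first non-zero
eigenvalue of $X'=\G'\backslash\HH$ is at least $\lambda>0$. In this section
we give $X'$ total mass one when forming norms and means. Let $\beta$ be a
real harmonic $1$-form on $X'$ and put $b=\norm\beta_\infty$. The operator
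$H_\beta=(d+i\beta)^*(d+i\beta)$ is conjugate to the Laplacian twisted by a
unitary character. Let $\phi_0,\phi_1,\dots$ be its orthonormal
eigenfunctions, with increasing eigenvalues $s_j(1-s_j)$, where $s_j=1/2+it_j$
and $\Re s_j\ge1/2$. For small $b$ we put
\[s(\beta)=s_0,\qquad
U(\beta;z')=\frac{\Gamma(s_0-1/2)}{\sqrt\pi\,\Gamma(s_0+1)}\,
\phi_0(w)\overline{\phi_0(z')}.\]

The Selberg transform of a radial kernel $k$ is
\[h(t)=2\pi\int_0^\infty k(r)P_{-1/2+it}(\cosh r)\sinh r\,dr.\]
Let $h_r$ be the transform of the indicator function of a disc of radius $r$.
We use the following standard estimates, see \cite{Iw,Ch}. Let $r\ge1$ and
$s=1/2+it$. Then $P_{s-1}(\cosh r)\ll re^{(\Re s-1)r}$ on the spectrum, and
\begin{align}
P_{s-1}(\cosh r)&=\frac{\Gamma(s-1/2)}{\sqrt\pi\,\Gamma(s)}e^{(s-1)r}
+O(e^{-r/2}),&&3/4\le s\le1,\label{sph1}\\
P_{s-1}(\cosh r)&\ll e^{-r/2}|t|^{-1/2},\quad h_r(t)\ll e^{r/2}|t|^{-3/2},
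&&t\in\mathbb R,\ |t|\ge1.\label{sph2}
\end{align}
The normalized indicator function of a disc of radius $u\le1$ has transform
$O(\min(1,|ut|^{-3/2}))$. This transform is $1+O(u^2)$ for $|t|\le1$.

\begin{lemma}\label{count}
There are $b_0,c>0$, depending only on $X$ and $\lambda$, such that for
$b\le b_0$ the lowest eigenvalue of $H_\beta$ is simple and the following hold.
\begin{enumerate}
\item $0\le1-s(\beta)=\operatorname{mean}|\beta|^2+O(b^4)$.
\item For $z'\in\HH$ and $T\ge1$,
\[\sum_{\substack{\g\in\G'\\ r(\g z',w)\le T}}
\exp\Big(i\int_w^{\g z'}\beta\Big)
=\frac{V(T)}{[\G:\G']}U(\beta;z')e^{(s(\beta)-1)T}+O(e^{(1-c)T}).\]
\item $U(\beta;z')=1+O_{\G'}(b^2)$.
\item $s(\beta)$ and $U(\beta;z')$ do not change if $\G'$ is replaced by a
subgroup of finite index that satisfies the same eigenvalue bound.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} are independent of $\G'$, $\beta$ and
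$z'$.
\end{lemma}

\begin{proof}
We have $\big|\norm{(d+i\beta)f}-\norm{df}\big|\le b\norm f$. By the min-max
principle the lowest eigenvalue $\lambda_0$ is at most $b^2$, and for small
$b$ all others are at least $\lambda/4$. This gives simplicity. It also gives
(iv), since $\phi_0$ lifts to any cover.

As $\beta$ is harmonic, $H_\beta1=|\beta|^2$. Write $1=a\phi_0+\psi$ with
$a\ge0$ and $\psi\perp\phi_0$. Then $\norm{H_\beta\psi}\le b^2$, so
$\norm\psi\ll b^2$ and
\[\operatorname{mean}|\beta|^2-\lambda_0
=\langle(H_\beta-\lambda_0)\psi,\psi\rangle\ll b^4.\]
This proves (i). Both $\phi_0-1$ and $H_\beta(\phi_0-1)$ are $O(b^2)$ in
$L^2$, so elliptic regularity and the Sobolev embedding give (iii).

For (ii) we use the pre-trace formula
\begin{equation}\label{pretrace}
\sum_{\g\in\G'}k(r(\g z',w))\exp\Big(i\int_w^{\g z'}\beta\Big)
=\frac1{\vol(X')}\sum_jh(t_j)\phi_j(w)\overline{\phi_j(z')}.
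\end{equation}
Apply it on the diagonal, with $k$ supported within the injectivity radius of
$X$. Only the identity then contributes. The usual choice of a non-negative
$h$ concentrated near $\pm l$ gives
\begin{equation}\label{weyl}
\frac1{\vol(X')}\sum_{l\le|t_j|<l+1}|\phi_j(z')|^2\ll l+1,
\end{equation}
uniformly in $\G'$, $\beta$ and $z'$.

Now let $k$ be the indicator function of the disc of radius $T$, convolved
with the normalized indicator function of the disc of radius $u=e^{-T/3}$. The
smoothing affects only terms with $|r(\g z',w)-T|\le u$. By Selberg's theorem
\cite[Theorem 12.1]{Iw} there are $O(e^{2T/3})$ of these, even in $\G$. By
\eqref{sph2} and \eqref{weyl} the terms with $|t_j|\ge1$ contribute
$O(e^{T/2}u^{-1/2})=O(e^{2T/3})$. The other terms with $j\ge1$ contribute
$O(e^{(1-c)T})$. Finally, \eqref{sph1} and \eqref{weyl} show that $j=0$ gives
the main term, with an admissible error.
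\end{proof}

It is convenient to work with
\[\Phi(\g)=\int_w^{\g z}\alpha=\modsym\g\alpha+O(1),\qquad
g_T=g_T(\theta)=e^{-v\theta^2T/2}.\]
Suppose that $\cA\neq\emptyset$ lies on the circle of radius $\rho$, or in an
annulus of outer radius $\rho\ge2$ and width at most $1$. Replacing
$[\g,\alpha]$ by $\Phi(\g)/\sqrt{v\rho}$ changes the discrepancy by
$O(\rho^{-1/2})$. Hence Esseen's inequality \cite[XVI.3]{Fe} gives, for
$0<\Theta\le1$,
\begin{equation}\label{esseen}
D(\cA)\ll\frac1{\Theta\sqrt\rho}+\int_0^\Theta
\Big|\frac1{\#\cA}\sum_{\g\in\cA}e^{i\theta\Phi(\g)}-g_\rho(\theta)\Big|
\frac{d\theta}\theta.
\end{equation}
From now on $\theta_0>0$ is a sufficiently small constant.

\section{Rotations about CM points}\label{secrot}
In Sections \ref{secrot}--\ref{secexc}, $X$ is a congruence surface and $z,w$
are CM points. We represent elements of $\G$ by elements of $\OO^1$. All our
conditions are independent of the choice of sign. Let $\oo$ be the ring of
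integers of $F$. We write $|\q|$ for the norm of an ideal and $\nu(\q)$ for
its number of distinct prime factors. We put
$\G(\q)=\{\g\in\G\mid\g\equiv\pm1\bmod\q\}$.

Choose an integer $N\ge3$ such that $\G$ contains the images of all units of
$\OO$ that are $\equiv1\bmod N$ and have totally positive norm. This is
possible by Chevalley's theorem \cite{Che} that every subgroup of finite index
in $\oo^\times$ is a congruence subgroup.

We use three standard facts.
\begin{itemize}
\item[(A)] The first non-zero eigenvalue of every congruence cover of $X$ is
at least $3/16$, by \cite{JL,GJ}. Thus Lemma \ref{count} applies to all these
covers with the same constants.
\item[(B)] At a prime $\p\nmid N$ where $B$ splits, the Hecke operator of
degree $|\p|+1$ on weight two forms of level $N$ has norm at most
$2|\p|^{1/2}$, by \cite{JL,Bl}.
\item[(C)] By strong approximation \cite[Theorem 7.12]{PlR}, a congruence
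subgroup maps onto $\mathrm{SL}_2(\oo/\q)$ if $\q$ is prime to its level and
to the discriminant of $B$.
\end{itemize}
Let $\G'$ and $\q$ be as in (C). A condition modulo $\q$ of density $\sigma$
then cuts out of each coset of $\G'$ a union of at most $|\q|^3$ cosets of
$\G'\cap\G(\q)$, and these make up the proportion $\sigma$ of it.

Choose non-zero elements $j_z\in E_z\cap\OO$ and $j_w\in E_w\cap\OO$ of trace
zero, with reduced norms $n_z$ and $n_w$. Define
\[\tau(\g)=\trd(j_w\g j_z\g^{-1}),\qquad m(\g)=\tau(\g)^2-4n_zn_w\in\oo.\]
At the split real place $\tau(\g)=\pm2\sqrt{n_zn_w}\cosh r(\g z,w)$. Therefore
$m(\g)$ is constant on each circle, and non-zero if the radius is positive. At
the other real places $\tau(\g)$ is bounded, so the norm of $m(\g)$ is
$O(e^{2r(\g z,w)})$.

Let $M$ be a multiple of $N$ that is divisible by $2n_zn_w$, by the primes
ramified in $B$, and by all primes of norm less than $17$. Let $\PP$ be the
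set of primes $\p\nmid M$ that split in both $E_z$ and $E_w$. It has density
$\kappa/2$.

For $\p\in\PP$ identify $\OO_\p$ with $M_2(\oo_\p)$. Choose two bases of
$\oo_\p^2$ with the same determinant, one diagonalizing $j_z$ and the other
$j_w$. Let $(\g_{ab})\in\mathrm{SL}_2(\oo_\p)$ be the matrix of $\g$, with the
first basis in the source and the second in the target. Then
$\tau(\g)^2=4n_zn_w(\g_{11}\g_{22}+\g_{12}\g_{21})^2$, and so
\begin{equation}\label{entries}
m(\g)=16\,n_zn_w\,\g_{11}\g_{12}\g_{21}\g_{22}.
\end{equation}
We call $\p\in\PP$ \emph{simple} for $\g$ if $v_\p(m(\g))=1$. This means that
one entry has valuation one and the other three are units. Let $\omega_Y(\g)$
be the number of simple primes of norm at most $Y$. It depends only on the
radius.

Being simple is a condition modulo $\p^2$, of density
$\sigma_\p=4/|\p|+O(|\p|^{-2})$. Hence
\begin{equation}\label{mertens}
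\sum_{\p\in\PP,\ |\p|\le Y}\sigma_\p=2\kappa\log\log Y+O(1),\qquad Y\ge2.
\end{equation}
If $\p\mid\g_{12}\g_{21}$, then $\g_{11}$ is a unit. On the set where
$\g_{11}$ is a unit, $\g_{12}$ and $\g_{21}$ are independent and uniform for
Haar measure. The same holds with the two diagonals exchanged, so
\begin{equation}\label{density}
\text{the density of the condition }\p^l\mid m(\g)\text{ is at most }
2(l+1)|\p|^{-l}.
\end{equation}

\begin{lemma}\label{upper}
If $\rho>0$ and $\g\in C_\rho$, then
\[n(\rho)\ll\prod_{\p\in\PP\text{ or }\p\mid M}\big(1+v_\p(m(\g))\big).\]
\end{lemma}

\begin{proof}
The element $\xi=\g j_z\g^{-1}\in\OO$ determines $\g z$, and hence $\g$. Write
$B=E_w\oplus E_w\iota$, where $\iota$ anticommutes with $j_w$. Scale $\iota$
so that elements of $\OO$ have integral second coordinate. Then
\[\xi=-\frac{\tau(\g)}{2n_w}j_w+y\iota,\qquad
\nrd(y)\nrd(\iota)=-\frac{m(\g)}{4n_w}.\]
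The radius determines $\pm\tau(\g)$ and $\nrd(y)$. Since $E_w$ is a CM field,
the ideal $(y)$ and the element $\nrd(y)$ determine $y$ up to a root of unity.
Counting ideals of given relative norm, we get
$n(\rho)\ll\prod(1+v_\p(m(\g)))$, the product being over the primes that split
in $E_w$. If such a prime divides $m(\g)$ but not $M$, then $n_zn_w$ is a
square modulo $\p$. Hence $\p$ splits in $E_z$ too.
\end{proof}

To produce points on a circle we use the algebraic torus $\mathcal T$ with
\[\mathcal T(F)=\{(k,k')\in E_w^\times\times E_z^\times\mid
\nrd k=\nrd k'\}/F^\times.\]
It acts on elements of norm one by $\g^\kk=k\g k'^{-1}$, where $\kk=(k,k')$.
Since $kw=w$ and $k'z=z$,
\begin{equation}\label{rotate}
r(\g^\kk z,w)=r(\g z,w),\qquad\Phi(\g^\kk)=\int_w^{\g z}k^*\alpha.
\end{equation}

Let $\mathcal U_\p\subset\mathcal T(F_\p)$ consist of the classes of pairs
with $k,k'\in\OO_\p^\times$ and $k\equiv k'\equiv1\bmod N\OO_\p$. Put
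$\mathcal U=\prod_\p\mathcal U_\p$. The class group
\[\mathcal G=\mathcal T(F)\backslash\mathcal T(\mathbb A_{F,f})/\mathcal U\]
is finite \cite[Theorem 5.1]{PlR}. Moreover
$\mathcal T(F)\cap\mathcal U=\{1\}$. Indeed, for an element of this
intersection, $k/\bar k$ and $k'/\bar k'$ are roots of unity congruent to $1$
modulo $N$. So they equal $1$, and $k,k'\in F$. Then $k'/k=\pm1$, and the
congruence forces $k'=k$.

For $\p\in\PP$, with uniformizer $\varpi$, let each of $k$ and $k'$ be
$\diag(\varpi,1)$ or $\diag(1,\varpi)$ in its own basis. This gives four
\emph{elementary cosets} in $\mathcal T(F_\p)/\mathcal U_\p$. Each of them
lowers the valuation of one entry $\g_{ab}$ by one, raises that of the
diagonally opposite entry by one, and preserves the other two valuations. Each
entry is lowered by exactly one elementary coset. Opposite entries correspond
to inverse cosets.

Let $\dd$ be a product of distinct primes of $\PP$. A \emph{move of level
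$\dd$} is an element $\kk\in\mathcal T(F)$ that lies in an elementary coset at
each $\p\mid\dd$, and in $\mathcal U_\p$ at all other primes. A move is
determined by its elementary cosets. The identity is the move of level $(1)$.
We say that $\kk$ \emph{applies} to $\g\in\G$ if every $\p\mid\dd$ is simple
for $\g$ and $\kk$ lowers the entry divisible by $\p$. In that case $\g^\kk$
is integral everywhere and congruent to $\g$ modulo $N$, so $\g^\kk\in\G$. At
most one move of each level applies to a given $\g$. A \emph{$Y$-move} is a
move whose level involves only primes of norm at most $Y$.

\begin{lemma}\label{classes}
Declare $\g\sim\g^\kk$ whenever a $Y$-move $\kk$ applies to $\g$. This is an
equivalence relation on each circle. Its classes, called $Y$-classes, have the
following properties.
\begin{enumerate}
\item The $Y$-class of $\g$ is in bijection with the $Y$-moves that apply to
$\g$. It has $\gg2^{\omega_Y(\g)}$ elements.
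\item For $Y'\le Y$ it is a union of at most
$2^{\omega_Y(\g)-\omega_{Y'}(\g)}$ $Y'$-classes.
\end{enumerate}
\end{lemma}

\begin{proof}
A move of level $\dd$ transfers the entry divisible by $\p$ to the opposite
position when $\p\mid\dd$. It leaves that entry in place at the other simple
primes. Thus different moves give different elements, and $\kk^{-1}$ applies
to $\g^\kk$. If $\kk_1$ applies to $\g$ and $\kk_2$ applies to $\g^{\kk_1}$,
their elementary cosets cancel at common primes. So $\kk_2\kk_1$ is a move
that applies to $\g$. Hence we have an equivalence relation. Two members of a
class with the same positions at the simple primes of norm in $(Y',Y]$ differ
by a $Y'$-move. This gives (ii).

Each simple prime of $\g$ determines an elementary coset, and so an element of
$\mathcal G$. A set of simple primes is the level of a move that applies to
$\g$ exactly when the product of these elements is trivial. Group the primes
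according to their image in $\mathcal G$, and choose from each group a subset
whose size is divisible by $\#\mathcal G$. An $l$-element set has
$\gg_{\mathcal G}2^l$ such subsets. This proves (i).
\end{proof}

For a move $\kk$ of level $\dd$ put $\G_\kk=\G\cap k^{-1}\G k$. This group
contains $\G(\dd)$ and preserves $k^*\alpha$. By (C), $\kk$ applies to some
$\g_\kk\in\G$. Every other element to which it applies lies in
$\G_\kk\g_\kk$.

The surface $\G_\kk\backslash\HH$, with its two maps to $X$, is a Hecke
correspondence of level $\dd$. By (B) the normalized inner product of $\alpha$
and $k^*\alpha$ has absolute value at most
\[\prod_{\p\mid\dd}\frac{2|\p|^{1/2}}{|\p|+1}\le|\dd|^{-1/4}.\]
Since $\operatorname{mean}|\alpha|^2=v/2$, we obtain
\begin{equation}\label{hecke}
\big|\operatorname{mean}|\alpha-k^*\alpha|^2-v\big|\le v|\dd|^{-1/4}.
\end{equation}

\section{Sieving and the number of circles}\label{secsieve}
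Put $J=\lfloor(\log x)^2\rfloor$ and $L=(\log x)^3$. We consider parameters
$T,Y$ with
\begin{equation}\label{range}
Y\ge2,\qquad L\log Y\le T\le x.
\end{equation}
In this range $Y^{O(J)}e^{-cT}\ll e^{-cT/2}\ll x^{-10}$.

Let $\KK(Y)$ be the set of $Y$-moves whose level $\dd$ satisfies
$\nu(\dd)\le J$. The function $\omega_Y$, and the condition that a $Y$-move
applies, make sense on the compact group
$\prod_{\p\in\PP,|\p|\le Y}\mathrm{SL}_2(\oo_\p)$. Let $\pi_Y(\kk)$ be the
Haar integral of $2^{-\omega_Y}$ over the set where $\kk$ applies. At most one
move of each level applies at any point. Hence $\sum_\kk\pi_Y(\kk)\le1$, and
by \eqref{mertens}
\begin{equation}\label{pisum}
\sum_{\kk}\pi_Y(\kk)|\dd|^{-1/4}\le
\prod_{\p\in\PP,\ |\p|\le Y}
\Big(1-\sigma_\p+\sigma_\p\frac{1+|\p|^{-1/4}}2\Big)
\ll(\log Y)^{-\kappa}.
\end{equation}

\begin{lemma}\label{sieve}
For each move $\kk$ let $\beta_\kk$ be a real harmonic form on
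$\G_\kk\backslash\HH$ with $\norm{\beta_\kk}_\infty\le b_0$. Put
$s_\kk=s(\beta_\kk)$ and $U_\kk=U(\beta_\kk;\g_\kk z)$. In the range
\eqref{range} we have
\begin{equation}\label{trivial}
|U_\kk|e^{(s_\kk-1)T}\le2\qquad\text{for }\kk\in\KK(Y),
\end{equation}
and
\begin{multline}\label{sieved}
\frac1{V(T)}\sum_{r(\g z,w)\le T}2^{-\omega_Y(\g)}
\sum_{\kk}\exp\Big(i\int_w^{\g z}\beta_\kk\Big)\\
=\sum_{\kk\in\KK(Y)}\pi_Y(\kk)U_\kk e^{(s_\kk-1)T}+O(x^{-10}).
\end{multline}
The inner sum on the left is over the $Y$-moves that apply to $\g$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{count}(ii) to $\G_\kk$, once with $\beta_\kk$ and once with
$0$. The first sum is bounded in absolute value by the second. As
$[\G:\G_\kk]\le Y^{3J}$, this gives \eqref{trivial}.

For \eqref{sieved} we use Brun's truncation. Let $\mathfrak f$ be the product
of the simple primes of $\g$ of norm at most $Y$, and write
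$\omega=\omega_Y(\g)$. For $\dd\mid\mathfrak f$,
\[2^{-\omega}=2^{-\nu(\dd)}
\sum_{\ee\mid\mathfrak f\dd^{-1}}(-1/2)^{\nu(\ee)}.\]
Keep only the terms with $\nu(\dd\ee)\le J$. This changes nothing if
$\omega\le J$. Otherwise the absolute error, summed over all
$\dd\mid\mathfrak f$, is at most
\begin{equation}\label{brun}
1+\sum_{l\le J}\binom\omega l\le2^{J+1}\binom\omega{J+1}.
\end{equation}
The Haar integral of the right side is at most
$(2\sum\sigma_\p)^{J+1}/(J+1)!$. This is $O(x^{-10})$, because
$\sum\sigma_\p\ll\log x$. By (C) and Lemma \ref{count}(ii) with $\beta=0$, the
sum of the right side over the disc, divided by $V(T)$, differs from its Haar
integral by $Y^{O(J)}e^{-cT}$. So the truncation costs $O(x^{-10})$.

There remain $Y^{O(J)}$ pairs $(\kk,\ee)$. For each, consider the $\g$ to which
$\kk$ applies and for which all primes of $\ee$ are simple. They form a union
of at most $Y^{6J}$ cosets $\G((\dd\ee)^2)\g_i$, all contained in
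$\G_\kk\g_\kk$. We apply Lemma \ref{count}(ii) to each coset, with
$z'=\g_iz$. By Lemma \ref{count}(iv) the lowest eigenfunction is invariant
under $\G_\kk$. Every coset therefore gives the same factor
$U_\kk e^{(s_\kk-1)T}$.

The errors add up to $Y^{O(J)}e^{-cT}$. The densities of the cosets add up to
the truncated version of $\pi_Y(\kk)$. By \eqref{trivial} and \eqref{brun} we
may remove this truncation at a total cost of $O(x^{-10})$.
\end{proof}

Fix $\g_0\in\G$ with $m(\g_0)\ne0$. Choose a power $M_1$ of $M$ so large that
$v_\p(m(\g))$ is constant on $\G_*=\G(M_1)\g_0$ for every $\p\mid M$. On
$\G_*$ the primes dividing $M$ can then be omitted from Lemma \ref{upper}.

Put $c_1=c/5$. When we count with congruence conditions to all moduli $\q$ with
$|\q|\le e^{c_1x}$, the errors from Lemma \ref{count}(ii) add up to
\begin{equation}\label{level}
\sum_{|\q|\le e^{c_1x}}|\q|^3e^{(1-c)x}\ll e^{(1-c_1)x}.
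\end{equation}

\begin{proof}[Proof of Theorem \ref{circles}]
Take $Y=e^{x/L}$ and fix $0<u<1$. We expand
$u^{\omega}=\sum_{\ee\mid\mathfrak f}(u-1)^{\nu(\ee)}$ and truncate as above.
The mean of $u^{\omega_Y}$ over the disc is then
$\prod(1-(1-u)\sigma_\p)+O(x^{-10})$, both for $\G$ and for $\G_*$. By
\eqref{mertens}, in both cases,
\begin{equation}\label{moments}
\sum_{r(\g z,w)\le x}u^{\omega_Y(\g)}\asymp_u e^x(\log Y)^{-2\kappa(1-u)}.
\end{equation}
Write $n_\g=n(r(\g z,w))$. Lemma \ref{classes} gives
$n_\g\gg2^{\omega_Y(\g)}$. So for fixed $a<1$,
\begin{equation}\label{nmoments}
\sum_{\rho\in\RR(x)}n(\rho)^a\le\sum_{r(\g z,w)\le x}n_\g^{a-1}
\le e^xx^{-\kappa+\kappa(2^a-1)+o(1)}.
\end{equation}
The case $a=0$ is the upper bound for $\#\RR(x)$.

For the lower bound put $\ell=\lceil\e\log x\rceil$ and $Z=e^{c_1x/\ell}$. We
discard two kinds of $\g\in\G_*$, and count them by \eqref{density} and
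\eqref{level}.

The first kind are those for which $m(\g)$ is divisible by $\ell$ distinct
primes of $\PP$ with norms in $(Y,Z]$. The product of these primes has norm at
most $e^{c_1x}$. The proportion of such $\g$ is therefore at most
$(O(\log\log x))^\ell/\ell!+O(e^{-c_1x})\ll x^{-3}$.

The second kind are those for which the product of $\p^{v_\p(m(\g))}$, over
the $\p\in\PP$ with $|\p|\le Z$ and $\p^2\mid m(\g)$, has norm greater than
$x^{10}$. Then $m(\g)$ has a squarefull divisor $\q$, composed of primes of
$\PP$, with $x^{10}<|\q|\le x^{10}Z^2$. The condition $\q\mid m(\g)$ has
density at most $|\q|^{-1+o(1)}$, and there are $O(Q^{1/2})$ squarefull ideals
of norm at most $Q$. So this proportion is also $O(x^{-3})$.

The number of prime factors of $m(\g)$ of norm greater than $Z$, counted with
multiplicity, is at most $3\ell/c_1$. For the remaining $\g$, Lemma
\ref{upper} and the divisor bound now give
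$n_\g\ll2^{\omega_Y(\g)}x^{O(\e)}$, where the constant in the exponent is
independent of $\e$. By \eqref{moments} with $u=1/2$,
\[\#\RR(x)\ge\sum_{\g\in\G_*,\ r(\g z,w)\le x}n_\g^{-1}
\gg e^xx^{-\kappa-O(\e)}.\]

It follows from \eqref{nmoments} that the mean of $n(\rho)^a$ over $\RR(x)$ is
at most $x^{\kappa(2^a-1)+o(1)}$. We have $2^a-1=a\log2+O(a^2)$. Markov's
inequality with small $a$ of either sign completes the proof.
\end{proof}

\section{Calculating the second moment}\label{secmoment}
Fix $0<\theta\le\theta_0$ and define
\[Q(T,Y)=\frac1{V(T)}\sum_{\cA}2^{-\omega_Y(\cA)}
\Big|\sum_{\g\in\cA}\big(e^{i\theta\Phi(\g)}-g_T\big)\Big|^2,\]
where $\cA$ runs over the $Y$-classes in the disc of radius $T$. By Lemma
\ref{classes}(ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{monotone}
Q(T,Y)\le Q(T,Y')\qquad\text{for }Y'\le Y.
\end{equation}
For $j\ge0$ put
\[T_j=2^{-j}x/(\log x)^2,\qquad Y_j=e^{T_j/L}.\]

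\begin{proposition}\label{variance}
Uniformly in $0<\theta\le\theta_0$ we have
$Q(x,Y_0)\ll x^{-\kappa}(\log x)^7$.
\end{proposition}

\begin{proof}
We expand the square and write the pairs in a class as $(\g,\g^\kk)$. By
\eqref{rotate} the four resulting sums are the left side of \eqref{sieved} for
$\beta_\kk=\theta(\alpha-k^*\alpha)$, for $\beta_\kk=\theta\alpha$ together
with its complex conjugate, and for $\beta_\kk=0$.

Let $s_\kk,U_\kk$ refer to the first choice. For the second choice Lemma
\ref{count}(iv) gives values $s_*,U_*$ that come from $X$ and do not depend on
$\kk$. Thus, in the range \eqref{range},
\begin{multline}\label{Qformula}
Q(T,Y)=\sum_{\kk\in\KK(Y)}\pi_Y(\kk)\,
\Re\Big(U_\kk e^{(s_\kk-1)T}-2g_TU_*e^{(s_*-1)T}+g_T^2\Big)\\+O(x^{-10}).
\end{multline}
Lemma \ref{count} and \eqref{hecke} give
\begin{equation}\label{expansions}
\begin{gathered}
U_*=1+O(\theta^2),\qquad 1-s_*=v\theta^2/2+O(\theta^4),\\
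|1-s_\kk-v\theta^2|\le v\theta^2|\dd|^{-1/4}+O(\theta^4).
\end{gathered}
\end{equation}

Suppose first that $\theta^2x>(\log x)^2$. Then $g_x\ll x^{-10}$. A
non-trivial move has $|\dd|\ge17$, and hence $1-s_\kk\ge v\theta^2/3$. By
\eqref{trivial} at $(T_0,Y_0)$,
\[|U_\kk|e^{(s_\kk-1)x}\le2e^{(s_\kk-1)(x-T_0)}\ll x^{-10}.\]
Only the identity move remains in \eqref{Qformula}. By \eqref{pisum} it
contributes $O((\log Y_0)^{-\kappa})$, which is enough.

Now suppose that $\theta^2x\le(\log x)^2$, so that $\theta^2T_0\le1$. Then
\eqref{trivial} at $(T_0,Y_0)$ shows that $U_\kk\ll1$ for all
$\kk\in\KK(Y_0)$. Put
\[W(Y)=\sum_{\kk\in\KK(Y)}\pi_Y(\kk)(\Re U_\kk-1).\]
We insert \eqref{expansions} into \eqref{Qformula}, using \eqref{pisum} and
the inequality $|e^{-a}-e^{-a'}|\le|a-a'|$ for $a,a'\ge0$. For $Y\le Y_0$ in
the range \eqref{range} we get
\begin{equation}\label{QW}
Q(T,Y)=g_T^2\,W(Y)+O\Big(\frac{\theta^2T}{(\log Y)^\kappa}
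+\frac{(\log x)^4}x\Big).
\end{equation}

The quantity $W(Y)$ does not depend on $T$, so we may estimate it in a smaller
disc. Let $j_1$ be the first index with $Y_{j_1}<17$. Then $j_1\ll\log x$ and
$Y_{j_1}\ge\sqrt{17}>2$. Also $W(Y_{j_1})=0$, because the identity is the only
$Y_{j_1}$-move.

For $j<j_1$ we apply \eqref{QW} at $(T_j,Y_j)$ and at $(T_j,Y_{j+1})$. In both
cases the error is
\[\ll\theta^2T_j^{1-\kappa}L^\kappa+(\log x)^4/x\ll x^{-\kappa}(\log x)^5.\]
Since $g_{T_j}\gg1$, the inequality \eqref{monotone} yields
\[W(Y_j)\le W(Y_{j+1})+O\big(x^{-\kappa}(\log x)^5\big).\]
Summing over $j$, we find that $W(Y_0)$ is bounded above by a constant
multiple of $x^{-\kappa}(\log x)^6$. Finally we use \eqref{QW} at $(x,Y_0)$.
As $\log Y_0=x/(\log x)^5$, the error there is $O(x^{-\kappa}(\log x)^7)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi_\rho(\theta)$ be the mean of $e^{i\theta\Phi(\g)}$ over $C_\rho$.
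Split $C_\rho$ into $Y_0$-classes $\cA$. By the Cauchy--Schwarz inequality,
\[n(\rho)|\psi_\rho(\theta)-g_x|^2\le\sum_{\cA\subset C_\rho}\frac1{\#\cA}
\Big|\sum_{\g\in\cA}\big(e^{i\theta\Phi(\g)}-g_x\big)\Big|^2.\]
By Lemma \ref{classes}(i), the sum of the right side over $\rho\in\RR(x)$ is
$O(e^xQ(x,Y_0))$. Uniformly in $\theta$ we have
$|g_\rho-g_x|\ll\min(1,(x-\rho)/\rho)$. Huber's theorem therefore gives
$\sum n(\rho)|g_\rho-g_x|^2\ll e^xx^{-2}$. Proposition \ref{variance} now
shows that
\[\sum_{\rho\in\RR(x)}n(\rho)|\psi_\rho(\theta)-g_\rho(\theta)|^2
\ll e^xx^{-\kappa}(\log x)^7.\]

We apply \eqref{esseen} with $\Theta=\theta_0$. Since $\Phi(\g)\ll x$, the
range $\theta\le x^{-2}$ contributes $O(1/x)$ to the integral. Hence
\[D(\rho)^2\ll\frac1\rho+\log x\int_{x^{-2}}^{\theta_0}
|\psi_\rho(\theta)-g_\rho(\theta)|^2\,\frac{d\theta}\theta.\]
We multiply by $n(\rho)$ and sum. As $\sum n(\rho)/\rho\ll e^x/x$, this proves
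\eqref{meansquare}.

By Theorem \ref{circles} the mean of $n(\rho)D(\rho)^2$ over $\RR(x)$ is at
most $x^{o(1)}$. So for any $\e'>0$ we have
$D(\rho)\le x^{\e'}n(\rho)^{-1/2}$ outside a proportion $O(x^{-\e'})$ of the
radii. The lower bound for $n(\rho)$ in Theorem \ref{circles} gives
\eqref{sqrt}.
\end{proof}

\begin{remark}
If the periods of $\alpha$ form a discrete group, the values of $[\g,\alpha]$
on $C_\rho$ lie in a progression with step $\asymp\rho^{-1/2}$. Then
$D(\rho)\gg\rho^{-1/2}$ for $\rho\ge1$. For such $\alpha$ and $\kappa=1$ the
bound \eqref{meansquare} is therefore sharp, up to the power of $\log x$. We
do not prove a lower bound matching \eqref{sqrt} on a typical circle.
\end{remark}

\section{Exceptional circles}\label{secexc}
\begin{proof}[Proof of Theorem \ref{exceptions}]
Fix distinct primes $\p_1,\dots,\p_H\in\PP$, and let
$\G'=\G(M_1)\cap\G(\p_1^2\cdots\p_H^2)$. By (C) there is a coset
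$\mathcal C\subset\G_*$ of $\G'$ on which all the $\p_i$ are simple. The same
moves $\kk_1,\dots,\kk_h$ of level dividing $\p_1\cdots\p_H$ apply to every
$\g\in\mathcal C$. The proof of Lemma \ref{classes}(i) gives $h\gg2^H$, with a
constant independent of $H$.

Choose a smooth non-zero function $f\ge0$ on $\mathbb R^h$, supported in a
small ball about $0$, whose Fourier transform is non-negative. For
$\g\in\mathcal C$ put
\[a(\g)=\int f(\theta)
\exp\Big(i\sum_{l=1}^h\theta_l\Phi(\g^{\kk_l})\Big)d\theta\ge0.\]
We apply Lemma \ref{count} to the forms
$\beta_\theta=\sum_l\theta_lk_l^*\alpha$. Let $\q$ be a squarefree product of
primes of $\PP'=\PP\setminus\{\p_1,\dots,\p_H\}$. Then \eqref{rotate} and (C)
give
\[\sum_{\substack{\g\in\mathcal C,\ r(\g z,w)\le x\\ \q\mid m(\g)}}a(\g)
=\sigma'(\q)\mathcal X+O_H(|\q|^3e^{(1-c)x}).\]
Here $\sigma'$ is multiplicative, with $\sigma'(\p)\le4/|\p|$ by
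\eqref{density}. For any $\g_1\in\mathcal C$,
\[\mathcal X=\frac{V(x)}{[\G:\G']}\int f(\theta)\,\Re U(\beta_\theta;\g_1z)\,
e^{(s(\beta_\theta)-1)x}\,d\theta\gg_He^xx^{-h/2}.\]
The last bound follows from Lemma \ref{count}(i) and (iii), if the support of
$f$ is small enough.

This is a sieve problem of dimension at most $4$. By \eqref{level} it has
level of distribution $e^{c_1x}$. We apply the fundamental lemma of the sieve
\cite[Chapter 6]{FI}, whose combinatorial proof applies unchanged to ideals.
It gives $c_2>0$, depending only on $c_1$ and $F$, with the following
property. The $\g$ for which $m(\g)$ has no prime factor in $\PP'$ of norm
below $e^{c_2x}$ have total weight $\gg_H\mathcal Xx^{-4}$.

The $\g$ with $r(\g z,w)\le x/2$ have total weight $O_H(e^{x/2})$. Those with
$|\Phi(\g^{\kk_l})|>x^{1/4}$ for some $l$ have total weight
$O_{H,K}(e^xx^{-K})$ for every $K$, by the rapid decay of the Fourier
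transform of $f$. So for large $x$ some sifted $\g$ has radius
$\rho\in[x/2,x]$ and satisfies $|\Phi(\g^{\kk_l})|\le x^{1/4}$ for all $l$.

The circle $C_\rho$ then contains $h$ distinct elements whose normalized
symbols are $O(x^{-1/4})$. On the other hand, $m(\g)$ has at most $3/c_2$
prime factors in $\PP'$, counted with multiplicity. Lemma \ref{upper} gives
$n(\rho)\ll2^H\ll h$, with constants independent of $H$. Thus
$D(\rho)\ge h/n(\rho)-O(x^{-1/4})\gg1$, while $n(\rho)\ge h$. Letting
$H\to\infty$ proves the theorem.
\end{proof}

\section{Thin annuli}
\begin{proof}[Proof of Theorem \ref{annuli}]
Now $X$ is arbitrary. We use Section \ref{sectwist} with $\G'=\G$ and
$\beta=\theta\alpha$, where $0\le\theta\le\theta_0$. Put
\[S_\theta(z)=\frac{\vol(X)}A\sum_{\g\in\cA_z}e^{i\theta\Phi(\g)},\]
and note that $A\asymp\delta e^x$. Let $h$ be the Selberg transform of the
annulus.

By \eqref{sph1} and Lemma \ref{count}(i) and (iii), the contribution of $j=0$
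in \eqref{pretrace} to $S_\theta(z)$ is
\[g_x+O\big((\theta^2+\theta^4x)e^{-v\theta^2x/4}+e^{-x/2}\big)=g_x+O(1/x).\]
For $j\ge1$ and $|t_j|\le1$ we have $h(t_j)\ll Ae^{-cx}$. For $|t|\ge1$,
\eqref{sph2} gives
\[h(t)\ll e^{x/2}|t|^{-1/2}\min(\delta,|t|^{-1}).\]

For (i) we smooth at scale $e^{-x/3}$, as in the proof of Lemma \ref{count}.
This gives
\[S_\theta(z)=g_x+O(x^{-1}+e^{2x/3}/A)=g_x+O(1/x).\]
Now \eqref{esseen} with $\Theta=\theta_0$ gives $D(\cA_z)\ll x^{-1/2}$, the
range $\theta\le x^{-2}$ being estimated trivially as before.

For (ii) we use Parseval's identity in $z$. By \eqref{weyl},
\[\sum_{j\ge1}|h(t_j)\phi_j(w)|^2\ll A^2e^{-2cx}
+e^x\sum_{l\ge1}\min(\delta^2,l^{-2})\ll A^2e^{-2cx}+A.\]
Hence
\begin{equation}\label{L2}
\int_{\mathcal F}|S_\theta(z)-g_x|\,d\mu(z)\ll A^{-1/2}+x^{-1}.
\end{equation}

We need a second bound for very small $\theta$. The function
$u(z')=\int_w^{z'}\alpha$ is harmonic, so $\Delta u^2=2|\alpha|^2$ is bounded.
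The mean $\mathsf m(r)$ of $u^2$ on the circle of radius $r$ about $w$
therefore satisfies $(\mathsf m'(r)\sinh r)'\ll\sinh r$. It follows that
$\mathsf m(r)\ll r$. Unfolding the sum over $\g$, we get for
$\theta\sqrt x\le1$
\begin{equation}\label{small}
\int_{\mathcal F}|S_\theta(z)-g_xS_0(z)|\,d\mu(z)\ll\theta\sqrt x.
\end{equation}

Put $R=\min(x,A)^{1/2}$ and $\Theta=\theta_0R/\sqrt x$. Since
$D\le S_0D+|1-S_0|$, the inequality \eqref{esseen} gives
\[D(\cA_z)\ll|1-S_0(z)|+\frac{S_0(z)}R
+\int_0^\Theta|S_\theta(z)-g_xS_0(z)|\,\frac{d\theta}\theta.\]
We integrate over $z$. We use \eqref{small} for $\theta\le\Theta/R^2$, and
\eqref{L2} for the remaining terms. The result is
$O(R^{-1}+(A^{-1/2}+x^{-1})\log R)$, which proves (ii).
\end{proof}

\end{document}
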